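\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\Sinf}{S^{\mathrm{inf}}}

\title{Policy Learning with Offset Complexities:\\
A Short Proof of the Athey--Wager Regret Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way to learn a treatment rule from observational data is to maximize a
doubly robust estimate of its value over a constrained class. \citet{AW} bound the
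regret of this procedure in terms of the VC dimension of the class and the variance
for evaluating its best rule. We give a short proof of their theorem that imports
only the Sauer--Shelah lemma. A pointwise inequality between a regret score and its
square removes the need for slicing, truncation and concentration inequalities. The
proof yields a finite-sample bound, lowers the constant from 60 to 36, and allows any
VC dimension of order $o(n)$. We also show that the logarithmic factor in the bound
is needed, and that the variance must be taken at the best rule, as in the original
text, and not minimized over the class, as in the original formula.
\end{abstract}

\section{Introduction}

Agencies, clinics and firms often decide whom to treat using records that did not
come from an experiment, and the rule they adopt usually has to be simple or
affordable. \citet{AW}, henceforth AW, give a general method for this task. From $n$
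observations they form doubly robust scores $\hG_i$ for the effect of treatment, and
then choose a policy $\pi:\mathcal{X}\to\{0,1\}$ in a given class $\Pi$ to maximize
\begin{equation}\label{eq:objective}
\hA(\pi)=\frac1n\sum_{i=1}^n(2\pi(X_i)-1)\,\hG_i .
\end{equation}
Their main theorem says that expected regret is asymptotically at most
\begin{equation}\label{eq:AW}
60\sqrt{\VC(\Pi)\,S^*\left(1+\lfloor\log_4(S/S^*)\rfloor/9\right)/\,n},
\end{equation}
where $S$ is the second moment of the true score $\Gamma$ and $S^*\le S$ is the
variance for evaluating an optimal policy $\pi^*$.

Much of the work in proving \eqref{eq:AW} goes into obtaining $S^*$ in place of $S$.
Only policies with low regret are guaranteed to have variance near $S^*$, so AW
restrict attention to a slice of such policies. They must then show that the learned
policy lands in the slice, and that sample variances are uniformly close to
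population variances there. Their proof uses truncation, a four-part chaining
argument run twice, the packing theorem of \citet{Haussler}, and Talagrand's
inequality.

Here we show that these steps can be avoided. Let $T=(2\pi^*(X)-1)\Gamma$, which has
variance $S^*$, and call its mean $a$. The regret of $\pi$ is the mean of
$f_\pi=(\pi^*(X)-\pi(X))\Gamma$, and at every point $f_\pi$ equals either $0$ or $T$.
Since $T^2=(T-a)^2+2aT-a^2$, in both cases
\begin{equation}\label{eq:key}
f_\pi^2\le(T-a)^2+2af_\pi .
\end{equation}
Because \eqref{eq:key} holds pointwise, we can average it over the sample as well as
over the population, for all policies at once. We therefore control the estimation
error of each policy only up to a small multiple of the sample and population
averages of $f_\pi^2$. The first term on the right of \eqref{eq:key} turns this
allowance into a multiple of $S^*$. The second only rescales the true and empirical
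regrets by $1+o(1)$. What remains is one maximal inequality, which we prove directly
and which also handles the error from estimating the scores.

\subsection{Related Work}

The study of regret in treatment choice goes back to \citet{Manski}, and \citet{KT}
obtained the rate $\sqrt{\VC(\Pi)/n}$ when propensities are known. Among the papers
that follow AW, \citet{ZAW} treat several actions, again by chaining and Talagrand's
inequality, with a worst-case second moment in place of $S^*$. \citet{FS} obtain
variance-based bounds for a penalized learner. The closest alternative derivation of
\eqref{eq:AW} that we know is by \citet{DSLC}. It works with regret slices, leaves
the constants unspecified, and adds a validation step to the learner. We analyze the
original learner with explicit constants.

Our tools come from the literature on offset Rademacher complexity
\citep{RS,LRS}. The offset forms of symmetrization, of the finite-class bound and of
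chaining all appear in \citet{LRS}, and \citet{ZH} apply them to VC classes under
bounded noise. Chaining and the packing argument we use are due to
\citet{Dudley67,Dudley78}. Our decomposition of the score error is that of AW, who
build on \citet{CEINR}. We claim no novelty for these devices, and prove the versions
we need. Our contribution is to combine them with \eqref{eq:key}. That inequality can
be seen as a pointwise form of AW's variance bound on slices, or as a Bernstein
condition \citep{BM} with an additive slack that requires no margin assumption.

\section{From Doubly Robust Scores to Regret}
\label{sec:setup}

We observe independent draws $O_i=(X_i,Y_i,W_i,Z_i)$, $i=1,\dots,n$, of features,
outcome, treatment and instrument, with $Z=W$ if treatment is exogenous. The
distribution and the class $\Pi$ may both change with $n$, and we suppress this in
the notation. Suprema over $\Pi$ are taken to be measurable, as they are when $\Pi$
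is countable.

\subsection{Identification and Nuisance Estimates}

Let $m(x,w)=\E[Y(w)\mid X=x]$ be the counterfactual response surface, which lies in
a model $\mathcal{M}$, and let $\varepsilon=Y-m(X,W)$. Each
$\tilde m\in\mathcal{M}$ induces a treatment effect function $\tau_{\tilde m}(x,w)$.
AW's examples are $\tilde m(x,1)-\tilde m(x,0)$ for a binary treatment, with or
without an instrument, and $\partial_w\tilde m(x,w)$ for an exogenous continuous one.

\begin{assu}\label{as:id}
The value of a policy is $V(\pi)=\E[\pi(X)\tau_m(X,W)]$, we have
$\E[\varepsilon\mid X,Z]=0$, and some weighting function $g$ satisfies
\[
\E\left[\tau_{\tilde m}(X,W)-g(X,Z)\,\tilde m(X,W)\mid X\right]=0
\quad\text{for all }\tilde m\in\mathcal{M}.
\]
\end{assu}

This is AW's Assumption 1 together with validity of the instrument, in the form used
in the proof of their Lemma 4. It gives $V(\pi)=\E[\pi(X)\Gamma]$ for the score
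\[
\Gamma=\tau_m(X,W)+g(X,Z)\,\varepsilon .
\]
To estimate the scores, split the sample into a fixed number $K$ of folds. For $i$ in
fold $k$, set
\[
\hG_i=\tau_{\hat m}(X_i,W_i)+\hat g(X_i,Z_i)\left(Y_i-\hat m(X_i,W_i)\right),
\]
where $\hat m\in\mathcal{M}$ and $\hat g$ are fitted without fold $k$. Write
$\dot m_i$, $\dot\tau_i$ and $\dot g_i$ for the errors $\hat m-m$,
$\tau_{\hat m}-\tau_m$ and $\hat g-g$ evaluated at $O_i$.

\begin{assu}\label{as:rates}
For all $i$ we have $\E\dot m_i^2,\ \E\dot\tau_i^2\le r_m^2$ and
$\E\dot g_i^2\le r_g^2$, where $r_m\to0$, $r_g\sqrt{\log n}\to0$ and
$\sqrt n\,r_mr_g\to0$.
\end{assu}

AW assume $r_m^2=o(n^{-\zeta_m})$ and $r_g^2=o(n^{-\zeta_g})$ with
$\zeta_m,\zeta_g>0$ and $\zeta_m+\zeta_g\ge1$, which implies
Assumption~\ref{as:rates}. We do not need their condition of uniform consistency.

\subsection{The Policy Class}

As in AW, regret is measured against a best policy in the class:
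$R(\pi)=V(\pi^*)-V(\pi)$, where $\pi^*$ maximizes $V$ over $\Pi$. They require
$\VC(\Pi)\le n^\beta$ with $\beta<1/2$ and $\beta\le\min\{\zeta_m,\zeta_g\}$. The
following is enough.

\begin{assu}\label{as:vc}
The dimension $d=\VC(\Pi)$ satisfies $d\ge1$ and $d/n\to0$.
\end{assu}

The VC dimension of a set $\cV\subseteq\{0,1\}^n$ is the largest size of a set of
coordinates on which $\cV$ shows every binary pattern. We use one fact about it
\citep{Sauer,Shelah}: \emph{if $\cV$ has VC dimension at most $d$, then it shows at
most $\sum_{j\le d}\binom qj$ patterns on any set of at most $q$ coordinates.}

\subsection{The Regret Bound}

Let $A(\pi)=\E[(2\pi(X)-1)\Gamma]$ be the target of \eqref{eq:objective}, and
define\footnote{AW's display for these quantities has $\tau_m-g\varepsilon$ in place
of the score $\tau_m+g\varepsilon$ used in their proofs. The sign is immaterial when
$Z=W$ or $\tau_m$ depends only on $x$, which covers all their examples.}
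\[
S=\E\Gamma^2,\qquad
S^*=\Var\left[(2\pi^*(X)-1)\Gamma\right]=S-A(\pi^*)^2,\qquad
\ell=5+\log(S/S^*).
\]

\begin{assu}\label{as:mom}
For positive constants $\eta,\sigma,B,s$ that do not depend on $n$,
\[
|g|\le\eta^{-1},\qquad \E e^{\varepsilon^2/\sigma^2}\le2,\qquad
\E\tau_m^2(X,W)\le B,\qquad \E\Var[\Gamma\mid X]\ge s^2 .
\]
\end{assu}

The first three conditions follow from AW's assumptions of overlap, sub-Gaussian
noise and bounded effects. The fourth is a weak form of the variance condition in
their Lemma 2, on which their proof relies. Their theorem states it in terms of the
noise, as $\Var[\varepsilon\mid X,W]\ge s^2$. In both binary examples this implies
our condition, because $|g|\ge1$ and $\Var[\Gamma\mid X]=\E[g^2\varepsilon^2\mid X]$.
In the continuous example it gives $\E\Var[\Gamma\mid X]\ge s^2\,\E g^2$, which
suffices when $\E g^2$ stays away from zero. Otherwise the theorem can fail; see
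Section~\ref{sec:lower}.

\begin{theo}\label{th:main}
Suppose that Assumptions \ref{as:id}--\ref{as:mom} hold and that
$0\le\psi_n=o(n^{-1/2})$. Let $\hPi$ be the set of all $\pi\in\Pi$ with
$\hA(\pi)\ge\max_{\pi'\in\Pi}\hA(\pi')-\psi_n$. Then
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\ \E\Big[\sup_{\pi\in\hPi}R(\pi)\Big]\Big/
\sqrt{d\,S^*\ell/n}\ \le\ 10 .
\end{equation}
In particular, the bound \eqref{eq:AW} holds with $36$ in place of $60$.
\end{theo}

One point about $S^*$ needs care. AW describe it as the variance at the best policy,
and use it that way in their proof. Their formula, however, is
\[
\Sinf=\inf_{\pi\in\Pi}\Var\left[(2\pi(X)-1)\Gamma\right]=S-\sup_{\pi\in\Pi}A(\pi)^2 .
\]
Since $A(1-\pi)=-A(\pi)$, the two agree whenever each $1-\pi$ is a pointwise limit of
a sequence in $\Pi$, as for decision trees and linear rules. Theorem~\ref{th:main}
also gives \eqref{eq:AW} with $\Sinf$ for any class with $\Sinf\ge S/7$, because then
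$100\,S^*\ell\le500\,S\le60^2\,\Sinf$. For general classes the version with $\Sinf$
is false, as we show in Section~\ref{sec:lower}.

\section{Upper Bounds}

We state the maximal inequality and two consequences, and then prove
Theorem~\ref{th:main}. The remaining proofs are in the appendix. Write $P$ and $P_n$
for population and sample averages, $\|\cdot\|$ for the Euclidean norm, and
$\xi_1,\dots,\xi_n$ for independent fair signs. As in the introduction,
\[
T=(2\pi^*(X)-1)\Gamma,\qquad a=PT,\qquad
f_\pi=(\pi^*(X)-\pi(X))\Gamma=T\cdot1\{\pi(X)\ne\pi^*(X)\},
\]
so that $Pf_\pi=R(\pi)$, $PT^2=S$ and $P(T-a)^2=S^*$. Flipping fixed coordinates does
not affect shattering. Hence, on any sample, the disagreement vectors
$(1\{\pi(X_i)\ne\pi^*(X_i)\})_i$ with $\pi\in\Pi$ form a set of VC dimension at most
$d$.

\subsection{Offset Complexities and an Oracle Bound}

An offset complexity is a Rademacher complexity in which each candidate is charged
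for its own squared length.

\begin{lemm}\label{le:offset}
Let $\cV\subseteq\{0,1\}^n$ be nonempty with VC dimension at most $d$, where $d\ge1$.
For all $\gamma\in\mathbb{R}^n$ and $0<\delta\le1$,
\begin{equation}\label{eq:offset}
\E\max_{v\in\cV}\sum_{i=1}^n(\xi_i\gamma_i-\gamma_i^2)\,v_i
\le\delta\|\gamma\|^2+3d\left(5+\log(1/\delta)\right).
\end{equation}
\end{lemm}

Applying this to $\theta\gamma$ with $\theta>0$ and $\delta=1$ also bounds the
ordinary complexity:
\begin{equation}\label{eq:plain}
\E\max_{v\in\cV}\sum_{i=1}^n\xi_i\gamma_iv_i
\le\inf_{\theta>0}\left\{2\theta\|\gamma\|^2+15d/\theta\right\}
\le11\sqrt d\,\|\gamma\| .
\end{equation}
The choice $\delta=S^*/S$, together with symmetrization, controls the true scores.

\begin{coro}\label{co:oracle}
Suppose that $0<S^*\le S<\infty$. For $\lambda>0$, let
\[
\Omega_\lambda=\sup_{\pi\in\Pi}\left\{(P-P_n)f_\pi-\lambda(P+P_n)f_\pi^2\right\}.
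\]
Then $\E\Omega_\lambda\le2\lambda S^*+6d\ell/(n\lambda)$.
\end{coro}

\subsection{Coupling with the Cross-Fitted Scores}

The cost of using estimated scores is
\[
\Delta=\sup_{\pi\in\Pi}\ \frac1n\sum_{i=1}^n(\pi^*(X_i)-\pi(X_i))(\Gamma_i-\hG_i),
\]
which is nonnegative because $\pi^*\in\Pi$. The score error is a centered term, to
which \eqref{eq:plain} applies, plus a product of two nuisance errors. This gives the
following bound.

\begin{lemm}\label{le:coupling}
Under Assumptions \ref{as:id}--\ref{as:mom},
\[
\E\Delta\le22\sqrt{\frac{Kd}{n}}
\left((1+\eta^{-1})\,r_m+\sigma r_g\sqrt{\log(2n)}\right)+r_mr_g
=o\big(\sqrt{d/n}\big).
\]
\end{lemm}

\subsection{Proof of Theorem \ref{th:main}}

Set $\lambda=\sqrt{d\ell/(nS^*)}$ and $\kappa=2|a|\lambda$. By
Assumption~\ref{as:mom}, $S$ is bounded and $S^*\ge\E\Var[\Gamma\mid X]\ge s^2$.
Since $a^2\le S$ and $d/n\to0$, it follows that $\kappa\to0$. Take $n$ large enough
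that $\kappa<1$.

For every $\pi\in\Pi$ we have
$(P-P_n)f_\pi\le\Omega_\lambda+\lambda(P+P_n)f_\pi^2$. Bounding $f_\pi^2$ by
\eqref{eq:key} and rearranging,
\[
(1-2a\lambda)\,R(\pi)\le
\Omega_\lambda+\lambda(P+P_n)(T-a)^2+(1+2a\lambda)\,P_nf_\pi .
\]
If $\pi\in\hPi$, then
$P_nf_\pi\le\frac12(\hA(\pi^*)-\hA(\pi))+\Delta\le\psi_n/2+\Delta$. As
$0<1+2a\lambda<2$, the last term in the display is then at most $\psi_n+2\Delta$, and
the resulting bound does not depend on $\pi$. Taking expectations and using
Corollary~\ref{co:oracle}, we obtain the finite-sample bound
\begin{equation}\label{eq:finite}
\begin{split}
(1-\kappa)\,\E\Big[\sup_{\pi\in\hPi}R(\pi)\Big]
&\le4\lambda S^*+\frac{6d\ell}{n\lambda}+\psi_n+2\,\E\Delta\\
&=10\sqrt{dS^*\ell/n}+\psi_n+2\,\E\Delta .
\end{split}
\end{equation}
The last two terms are $o(\sqrt{d/n})$ by the condition on $\psi_n$ and
Lemma~\ref{le:coupling}, while $S^*\ell\ge5s^2$. This proves \eqref{eq:main}.
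Finally, with $L=\lfloor\log_4(S/S^*)\rfloor$,
\[
100\,\ell\le500+100(L+1)\log4\le639+139L\le36^2(1+L/9),
\]
which gives the second claim. \qed

\section{Lower Bounds}
\label{sec:lower}

The examples in this section explain the form of Theorem~\ref{th:main} and play no
part in its proof. In each of them $Z=W$, the nuisance components are known exactly,
and $\varepsilon$ is a fair sign independent of $(X,W)$. Each satisfies the
hypotheses of AW's theorem as printed.

Fix $M>2$ and an integer $J\ge2$. Let $X$ be uniform on $[0,1]$, let $W\in\{0,1\}$ be
an independent fair coin, and let $Y=MW+\varepsilon$. Then $\Gamma=M\pm2$ is
independent of $X$, and $S=M^2+4$. Put $b=\sqrt{S/(2J)}$. For large $n$, choose
disjoint intervals $C_1,\dots,C_J\subset[0,1]$ with lengths
\[
|C_1|=\frac1{2J},\qquad
|C_j|=\frac1{2J}+\frac bM\sqrt{\frac{\log J}{n}}\quad(j\ge2).
\]
Let $\pi_j$ treat everyone outside $C_j$, and let $\Pi$ consist of
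$\pi_1,\dots,\pi_J$ and the policy that treats no one. Classes built from disjoint
cells are a familiar source of logarithmic factors in classification; see \citet{ZH}.

\begin{prop}\label{pr:lower}
In this example $d\le2$, $S^*\le4+2M^2/J$ and $\Sinf=4$. With $\psi_n=0$,
\[
\lim_{n\to\infty}\sqrt n\ \E\Big[\sup_{\pi\in\hPi}R(\pi)\Big]
=p_J\sqrt{\frac{S\log J}{2J}},
\]
where $p_J>0$ depends only on $J$, and $p_J\to1$ as $J\to\infty$.
\end{prop}

First take $M^2=J$ large. Then $S^*\le6$ and $S=J+4$, while the limit is at least
$p_J\sqrt{\log(J)/2}$. So a factor of order $\sqrt{\log(S/S^*)}$ is unavoidable for
this learner. Next take $J=2$ and $M$ large. The limit grows linearly in $M$, whereas
$\sqrt n$ times \eqref{eq:AW} with $\Sinf$ in place of $S^*$ is $O(\sqrt{\log M})$.
So $S^*$ cannot be replaced by $\Sinf$ in general.

Finally, a lower bound on the variance of $\varepsilon$ does not suffice if $g$
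vanishes. Let $W/n$ be standard logistic and independent of $X$, let
$Y=W/n+\varepsilon$, and let $\Pi$ contain the two constant policies. Then
$\tau_m=1/n$ and $g=\tanh(W/(2n))/n$, so $|\Gamma|\le2/n$. With $\psi_n=4/n$ both
policies lie in $\hPi$. The worse one has regret $1/n$, whereas \eqref{eq:AW} is
$O(n^{-3/2})$.

\section{Discussion}

The variance $S^*$ enters the regret bound for an algebraic reason: with two actions,
the regret score of any policy is the score of the optimal policy restricted to a
set. Tail conditions play little role. We use sub-Gaussianity only to bound
$\E\varepsilon^2$ and the terms $\varepsilon_i\dot g_i$ in Lemma~\ref{le:coupling}.
If instead $\E[\varepsilon^2\mid X,Z]\le\sigma^2$, then
$\E[\varepsilon_i^2\dot g_i^2]\le\sigma^2r_g^2$, and the same proof gives
Theorem~\ref{th:main} under second moment conditions alone.

Like AW's theorem, our result concerns expected regret, and we do not recover the
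intermediate tail bound in their Corollary 3. Proposition~\ref{pr:lower} is specific
to maximizers of \eqref{eq:objective} and is not a minimax statement.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{le:offset}}

The claim is trivial if $\gamma=0$. Otherwise we may delete the coordinates with
$\gamma_i=0$, so that $H(v,v')=\sum_i\gamma_i^2|v_i-v_i'|/\|\gamma\|^2$ is a metric
on $\cV$.

\paragraph{Finite sets.}
For a finite set $\mathcal{U}\subset\mathbb{R}^n$ and $\theta>0$,
\begin{equation}\label{eq:finiteset}
\E\max_{u\in\mathcal{U}}\left\{\langle\xi,u\rangle-\theta\|u\|^2\right\}
\le\frac1{2\theta}\log\sum_{u\in\mathcal{U}}
\E e^{2\theta\langle\xi,u\rangle-2\theta^2\|u\|^2}
\le\frac{\log|\mathcal{U}|}{2\theta},
\end{equation}
by Jensen's inequality and $\cosh x\le e^{x^2/2}$.

\paragraph{Packing.}
Let $0<t\le1$, and suppose that $N\ge2$ points of $\cV$ have pairwise distances
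greater than $t$. Draw $q=\lceil2\log(N)/t\rceil$ coordinates independently, choosing
$i$ with probability $\gamma_i^2/\|\gamma\|^2$. The probability that some two of the
points agree on all drawn coordinates is at most $\binom N2e^{-qt}<1$. So some draw
separates all $N$ points, and the Sauer--Shelah lemma gives
\[
N\le\sum_{j\le d}\binom qj\le(4/t)^d(1+t/4)^q\le(4/t)^de^{qt/4}
\le(4/t)^d\,N^{1/2}e^{1/4}.
\]
Hence $\log N\le2d\log(4/t)+1/2$, which also holds for $N=1$.

\paragraph{Chaining.}
For $j\ge0$, let $\cV_j$ be a maximal subset of $\cV$ with pairwise distances greater
than $\delta4^{-j-1}$. Then every point of $\cV$ is within $\delta4^{-j-1}$ of
$\cV_j$, we have $\cV_j=\cV$ for large $j$, and
\begin{equation}\label{eq:nets}
\log|\cV_j|\le2d\log(1/\delta)+2d(j+2)\log4+1/2 .
\end{equation}
Let $F(v)=\sum_i(\xi_i\gamma_i-\gamma_i^2)v_i$ and $\mu_j=\E\max_{v\in\cV_j}F(v)$.
By \eqref{eq:finiteset} with $\theta=1$, we have $\mu_0\le\frac12\log|\cV_0|$. For
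$j\ge1$ and $v\in\cV_j$, fix a nearest point $v'\in\cV_{j-1}$ and put
$u_i=\gamma_i(v_i-v_i')$. Then $\|u\|^2\le\delta4^{-j}\|\gamma\|^2$, and since
$1+2^{j-1}\le2^j$,
\[
F(v)-F(v')\le\langle\xi,u\rangle+\|u\|^2
\le\left(\langle\xi,u\rangle-2^{j-1}\|u\|^2\right)+2^{-j}\delta\|\gamma\|^2 .
\]
There are at most $|\cV_j|$ such vectors $u$, so \eqref{eq:finiteset} gives
$\mu_j-\mu_{j-1}\le2^{-j}(\log|\cV_j|+\delta\|\gamma\|^2)$. Summing over $j$, and
using \eqref{eq:nets} and $\sum_{j\ge1}2^{-j}(j+2)=4$,
\begin{align*}
\E\max_{v\in\cV}F(v)
&\le\delta\|\gamma\|^2+\tfrac12\log|\cV_0|+\sum_{j\ge1}2^{-j}\log|\cV_j|\\
&\le\delta\|\gamma\|^2+3d\log(1/\delta)+10d\log4+3/4 .
\end{align*}
The claim follows because $10\log4+3/4<15$ and $d\ge1$. \qed

\subsection{Proof of Corollary \ref{co:oracle}}

Let $\lambda\ge0$, and let $f$ range over a class with a square-integrable envelope
(an integrable one is enough if $\lambda=0$). Write $f_i=f(O_i)$ and $f_i'=f(O_i')$,
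where the $O_i'$ form an independent copy of the sample. Then
\begin{align}
n\,\E\sup_f\left\{(P-P_n)f-\lambda(P+P_n)f^2\right\}
&\le\E\sup_f\sum_i\left(f_i'-f_i-\lambda f_i'^2-\lambda f_i^2\right)\notag\\
&=\E\sup_f\sum_i\left(\xi_i(f_i'-f_i)-\lambda f_i'^2-\lambda f_i^2\right)\notag\\
&\le2\,\E\sup_f\sum_i\left(\xi_if_i-\lambda f_i^2\right).\label{eq:sym}
\end{align}
The first step is Jensen's inequality. The second holds because exchanging $O_i$ with
$O_i'$ preserves the joint law. The third splits the supremum into two parts with the
same distribution.

Now take $f=f_\pi$ and $\lambda>0$, and condition on the sample. The last sum is
$1/\lambda$ times the sum in \eqref{eq:offset}, with $\gamma_i=\lambda T_i$ and $v$
the disagreement vector of $\pi$. Since $\E\|\gamma\|^2=n\lambda^2S$,
Lemma~\ref{le:offset} with $\delta=S^*/S$ gives
$\E\Omega_\lambda\le2(n\lambda^2S^*+3d\ell)/(n\lambda)$. \qed

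\subsection{Proof of Lemma \ref{le:coupling}}

Expanding the estimated score gives
\[
\Gamma_i-\hG_i=e_i+\dot m_i\dot g_i,\qquad
e_i=g(X_i,Z_i)\,\dot m_i-\dot\tau_i-\varepsilon_i\dot g_i .
\]
The products contribute at most $n^{-1}\sum_i\E|\dot m_i\dot g_i|\le r_mr_g$ to
$\E\Delta$.

For the other terms, condition on the fits used in fold $I_k$. The pairs $(X_i,e_i)$
with $i\in I_k$ are then independent and identically distributed, and $e_i$ has mean
zero given $X_i$ by Assumption~\ref{as:id}, applied to both $m$ and $\hat m$. Use
\eqref{eq:sym} on this fold with $\lambda=0$ and the mean-zero functions
$(\pi-\pi^*)e$, and then \eqref{eq:plain} with $\gamma_i=(1-2\pi^*(X_i))e_i$. After
averaging over the fits, this yields
\[
\E\sup_{\pi\in\Pi}\sum_{i\in I_k}(\pi^*(X_i)-\pi(X_i))\,e_i
\le22\sqrt d\ \E\Big(\sum_{i\in I_k}e_i^2\Big)^{1/2}.
\]
By Cauchy--Schwarz, the right sides add up over the folds to at most
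$22\sqrt{Kd}\ \E\|e\|$. Finally,
\[
\|e\|\le\eta^{-1}\|\dot m\|+\|\dot\tau\|+\|\dot g\|\max_i|\varepsilon_i|,
\]
and Jensen's inequality gives
$\E\max_i\varepsilon_i^2\le\sigma^2\log\sum_i\E e^{\varepsilon_i^2/\sigma^2}
\le\sigma^2\log(2n)$. By Cauchy--Schwarz again,
$\E\|e\|\le\sqrt n\,\big((1+\eta^{-1})r_m+\sigma r_g\sqrt{\log(2n)}\big)$. Dividing
by $n$ gives the stated bound, which is $o(\sqrt{d/n})$ by
Assumption~\ref{as:rates}. \qed

\subsection{Proof of Proposition \ref{pr:lower}}

If $\Pi$ shows the patterns $(0,0,1)$ and $(0,1,0)$ on three points, then all three
lie in one interval $C_j$, where every policy is constant. This is a contradiction,
so $d\le2$. The optimal policy is $\pi_1$, with $A(\pi_1)=M(1-1/J)$, so
$S^*\le4+2M^2/J$. Treating no one gives $A=-M$, and $|A|\le M$ always, so $\Sinf=4$.

All scores are positive and each sample point is treated by $\pi_1$ or $\pi_2$, so
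treating no one never maximizes $\hA$. Thus $\hPi$ consists of the $\pi_j$ that
minimize $P_n[\Gamma1_{C_j}]$. The vector
\[
\left(\sqrt n\,P_n\left[\Gamma(1_{C_j}-1_{C_1})\right]/\,b\right)_{j=2}^J
\]
has mean $\sqrt{\log J}$ in each coordinate, variances tending to $2$ and covariances
tending to $1$. By the central limit theorem for bounded triangular arrays, it
converges in law to $(\sqrt{\log J}+G_j-G_1)_{j=2}^J$, where the $G_j$ are
independent standard Gaussians. The probability that $\hPi$ contains some $\pi_j$
with $j\ge2$ therefore tends to
\[
p_J=\mathbb{P}\Big[\sqrt{\log J}+\min_{2\le j\le J}G_j\le G_1\Big]>0 .
\]
Each such policy has regret $b\sqrt{\log(J)/n}$, which gives the limit. Since
$\min_{2\le j\le J}G_j/\sqrt{2\log J}\to-1$ in probability, $p_J\to1$. \qed

\begin{thebibliography}{99}

\bibitem[Athey and Wager(2021)]{AW}
S.~Athey and S.~Wager. Policy learning with observational data.
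\emph{Econometrica}, 89(1):133--161, 2021. arXiv:1702.02896.

\bibitem[Bartlett and Mendelson(2006)]{BM}
P.~L. Bartlett and S.~Mendelson. Empirical minimization.
\emph{Probability Theory and Related Fields}, 135(3):311--334, 2006.

\bibitem[Chernozhukov et~al.(2022)]{CEINR}
V.~Chernozhukov, J.~C. Escanciano, H.~Ichimura, W.~K. Newey, and J.~M. Robins.
Locally robust semiparametric estimation.
\emph{Econometrica}, 90(4):1501--1535, 2022.

\bibitem[Demirer et~al.(2019)]{DSLC}
M.~Demirer, V.~Syrgkanis, G.~Lewis, and V.~Chernozhukov. Semi-parametric efficient
policy learning with continuous actions. In \emph{Advances in Neural Information
Processing Systems}, 2019. arXiv:1905.10116.

\bibitem[Dudley(1967)]{Dudley67}
R.~M. Dudley. The sizes of compact subsets of Hilbert space and continuity of
Gaussian processes. \emph{Journal of Functional Analysis}, 1(3):290--330, 1967.

\bibitem[Dudley(1978)]{Dudley78}
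R.~M. Dudley. Central limit theorems for empirical measures.
\emph{Annals of Probability}, 6(6):899--929, 1978.

\bibitem[Foster and Syrgkanis(2023)]{FS}
D.~J. Foster and V.~Syrgkanis. Orthogonal statistical learning.
\emph{Annals of Statistics}, 51(3):879--908, 2023.

\bibitem[Haussler(1995)]{Haussler}
D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded
Vapnik--Chervonenkis dimension. \emph{Journal of Combinatorial Theory, Series A},
69(2):217--232, 1995.

\bibitem[Kitagawa and Tetenov(2018)]{KT}
T.~Kitagawa and A.~Tetenov. Who should be treated? Empirical welfare maximization
methods for treatment choice. \emph{Econometrica}, 86(2):591--616, 2018.

\bibitem[Liang et~al.(2015)]{LRS}
T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: Localization
through offset Rademacher complexity. In \emph{Conference on Learning Theory}, 2015.
arXiv:1502.06134.

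\bibitem[Manski(2004)]{Manski}
C.~F. Manski. Statistical treatment rules for heterogeneous populations.
\emph{Econometrica}, 72(4):1221--1246, 2004.

\bibitem[Rakhlin and Sridharan(2014)]{RS}
A.~Rakhlin and K.~Sridharan. Online nonparametric regression. In
\emph{Conference on Learning Theory}, 2014. arXiv:1402.2594.

\bibitem[Sauer(1972)]{Sauer}
N.~Sauer. On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

\bibitem[Shelah(1972)]{Shelah}
S.~Shelah. A combinatorial problem; stability and order for models and theories in
infinitary languages. \emph{Pacific Journal of Mathematics}, 41(1):247--261, 1972.

\bibitem[Zhivotovskiy and Hanneke(2018)]{ZH}
N.~Zhivotovskiy and S.~Hanneke. Localization of VC classes: Beyond local Rademacher
complexities. \emph{Theoretical Computer Science}, 742:27--49, 2018.
arXiv:1606.00922.

\bibitem[Zhou et~al.(2023)]{ZAW}
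Z.~Zhou, S.~Athey, and S.~Wager. Offline multi-action policy learning: Generalization
and optimization. \emph{Operations Research}, 71(1):148--183, 2023.
arXiv:1810.04778.

\end{thebibliography}

\end{document}
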